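\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the matrix entropy power inequality for the R\'enyi entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Zamir--Feder inequality, for linear images of independent random vectors, to R\'enyi entropies of every finite order $r$. For $r>1$, and for log-concave vectors when $r<1$, we obtain an exponent and a constant that are optimal uniformly in the dimension. The exponent does not depend on the matrix. For arbitrary densities on $\R^d$, a constant independent of the matrix exists if and only if $r>d/(d+2)$.
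\end{abstract}

\section{Introduction}

For $r\in(0,\infty)\setminus\{1\}$ and a random vector $Z$ in $\R^m$ with density $f$, the R\'enyi entropy and entropy power are
\begin{equation}
h_r(Z)=\frac1{1-r}\log\int_{\R^m}f^r,\qquad N_r(Z)=e^{\frac2m h_r(Z)}.
\end{equation}
The orders $0$, $1$ and $\infty$ are defined as limits, and we write $h=h_1$ and $N=N_1$ for Shannon's quantities.

Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$, and let $A=(a_{ji})$ be a real $k\times n$ matrix of rank $k$. Denote by $AX$ the vector in $(\R^d)^k$ whose $j$-th block is $\sum_ia_{ji}X_i$. The inequality of Zamir and Feder \cite{ZF93}, first stated for $d=1$, reads
\begin{equation}\label{eq:ZF}
N(AX)^k\ \geq\ \det\big(A\diag(N(X_i))A^T\big)=\sum_{|B|=k}\det(A_B)^2\prod_{i\in B}N(X_i).
\end{equation}
Here $A_B$ consists of the columns of $A$ indexed by $B$, and the equality is the Cauchy--Binet formula. The choice $A=(1,\dots,1)$ gives the entropy power inequality (EPI). See \cite{AJN} for the relation of \eqref{eq:ZF} to the Brascamp--Lieb inequalities.

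Analogues of \eqref{eq:ZF} exist at the two extreme orders. At $r=0$ there is the matrix Brunn--Minkowski inequality for subsets of the line \cite{ZF98}. At $r=\infty$ there are the bounds on marginals of product measures due to Rudelson and Vershynin \cite{RV}, Livshyts, Paouris and Pivovarov \cite{LPP}, and Madiman, Melbourne and Xu \cite{MMX2}. The survey \cite{MMX1} gives further background.

At the other orders, attention has gone to sums, that is, to $k=1$. For $r>1$, Bobkov and Chistyakov \cite{BC} proved an EPI with a multiplicative constant, which Ram and Sason \cite{RS} improved. Bobkov and Marsiglietti \cite{BM} showed that a power $N_r^\alpha$ is superadditive, and Li \cite{Li} lowered the exponent. Marsiglietti and Melbourne \cite{MM} obtained both forms for log-concave vectors and $r<1$, and Rioul \cite{Rio} gave a transport approach. Li, Marsiglietti and Melbourne \cite{LMM} showed that for $r<1$ no constant serves all densities in all dimensions.

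To our knowledge, no inequality of the form \eqref{eq:ZF} has been available for $k\geq2$ and $r\notin\{0,1,\infty\}$. We supply one for each such order. Throughout, we assume that $0<N_r(X_i)<\infty$. Our main result says that the exponent known for two summands works for every matrix.

\begin{theorem}\label{thm:exp}
Let $r\in(0,\infty)\setminus\{1\}$. If $r<1$, assume that the $X_i$ are log-concave. Then
\begin{equation}\label{eq:exp}
N_r(AX)^{k\alpha}\ \geq\ \sum_{|B|=k}\Big(\det(A_B)^2\prod_{i\in B}N_r(X_i)\Big)^{\alpha},
\end{equation}
where
\begin{equation}\label{eq:alpha}
\frac1\alpha=1-\frac{r\log r-(r+1)\log\frac{r+1}2}{|r-1|\log2}.
\end{equation}
For any given $k<n$, no smaller positive exponent is valid for all $A$ and all $d$.
\end{theorem}

The number $\alpha$ is the exponent of \cite{Li} for $r>1$ and that of \cite{MM} for $r<1$. It tends to $1$ as $r\to1$, which recovers \eqref{eq:ZF}. One may also keep the determinant and pay with a constant. Put $r'=r/(r-1)$.

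\begin{theorem}\label{thm:const}
Under the assumptions of Theorem \ref{thm:exp},
\begin{equation}\label{eq:const}
N_r(AX)\ \geq\ C(r,n/k)\,\det\big(A\diag(N_r(X_i))A^T\big)^{1/k},
\end{equation}
where
\begin{equation}
C(r,x)=\left[r^{\frac1{r-1}}\Big(1-\frac1{xr'}\Big)^{xr'-1}\right]^{\sgn(r-1)}.
\end{equation}
For any given $k\leq n$, no larger constant is valid for all $A$ and all $d$.
\end{theorem}

These are the constants of \cite{RS} and \cite{MM}, with the number of summands replaced by the ratio $n/k$. As this ratio grows, they decrease to $r^{1/(r-1)}/e$ for $r>1$ and to $e\,r^{1/(1-r)}$ for $r<1$. For sums, sharpness uniformly in the dimension is the subject of the recent preprint \cite{DU}, and we claim no novelty for it when $k=1$.

Finally, we determine when log-concavity can be dropped.

\begin{theorem}\label{thm:general}
Let $d\geq1$ and $r\in(0,1)$. There is a constant $c(r,d)>0$ such that
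\begin{equation}\label{eq:general}
N_r(AX)\ \geq\ c(r,d)\,\det\big(A\diag(N_r(X_i))A^T\big)^{1/k}
\end{equation}
for all $k$, $n$, $A$ and all independent $X_i$ with densities on $\R^d$, if and only if $r>d/(d+2)$.
\end{theorem}

Although $AX$ has dimension $kd$, neither the threshold nor the constant depends on $k$. In the scalar setting of Zamir and Feder, \eqref{eq:ZF} therefore holds up to a constant for all densities exactly when $r>1/3$.

Theorems \ref{thm:exp} and \ref{thm:const} start from a matrix form of the sharp Young inequality and of its converse \cite{BL,CDP}. For $r<1$ we return to a single R\'enyi order through the comparison of Fradelizi, Madiman and Wang \cite{FMW}, as is done for sums in \cite{MM}. The new difficulty is that the right side of \eqref{eq:exp} is governed by the entropy of a random set $B$ of $k$ columns, while the loss in Young's inequality depends on the probabilities $\mathbb P(i\in B)$. For $k=1$ these probabilities determine the law of $B$, but in general they do not. Lemmas \ref{lem:bases} and \ref{lem:calc} close this gap at no cost in the exponent. Theorem \ref{thm:general} needs a separate argument, based on random sets of columns.

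\section{Preliminaries}

We write $\|f\|_p=(\int f^p)^{1/p}$, so that a density $f$ of $Z$ satisfies
\begin{equation}\label{eq:norm}
\log\|f\|_p=-\Big(1-\frac1p\Big)h_p(Z).
\end{equation}
The letters $H$, $I$ and $D$ denote discrete entropy, mutual information and relative entropy. For $b\in(0,\infty)^n$ we put $b^B=\prod_{i\in B}b_i$. If $M$ is an invertible $k\times k$ matrix and $Y$ takes values in $(\R^d)^k$, then
\begin{equation}\label{eq:scale}
N_r(MY)^k=\det(M)^2N_r(Y)^k.
\end{equation}

Let $\theta=1-1/r$, $\varphi(x)=x\log x$ and $s(x)=-x\log x$. All our constants are expressed through
\begin{equation}\label{eq:eta}
\eta(c)=\frac{c\,\varphi(1-\theta)-\varphi(1-\theta c)}{|\theta|},\quad c\in[0,1],\qquad\qquad \kappa=\frac{2\eta(1/2)}{\log2}.
\end{equation}
We have $\eta(0)=\eta(1)=0$ and $\eta''(c)=-|\theta|/(1-\theta c)$. Comparing second derivatives gives, on $(0,1)$, that $0<\eta(c)<s(c)$ if $\theta<0$ and $0<\eta(c)<s(1-c)$ if $\theta>0$. Hence $0<\kappa<1$. Direct substitution shows that
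\begin{equation}\label{eq:identify}
\frac1\alpha=1-\kappa,\qquad C(r,x)=e^{-x\eta(1/x)}.
\end{equation}

We use Young's inequality in the Gaussian form due to Chen, Dafnis and Paouris. Its first half is a form of the Brascamp--Lieb inequality \cite{BL}. For the second half see also \cite{BW}.

\begin{theorem}[\cite{CDP}]\label{thm:CDP}
Let $G_0,\dots,G_n$ be centered, jointly Gaussian vectors, with a possibly singular covariance matrix $T=(T_{ij})$. Let $p_0,\dots,p_n$ be nonzero reals, and let $F_i\geq0$ satisfy $0<\E F_i(G_i)^{p_i}<\infty$. If $T\preceq\diag(p_iT_{ii})$, then
\begin{equation}
\E\prod_iF_i(G_i)\leq\prod_i\big(\E F_i(G_i)^{p_i}\big)^{1/p_i}.
\end{equation}
If $T\succeq\diag(p_iT_{ii})$, the inequality is reversed.
\end{theorem}

The entropy $h_p$ is nonincreasing in $p$. For log-concave vectors there is a bound in the other direction.

\begin{lemma}[\cite{FMW}; this form is in \cite{MM}]\label{lem:FMW}
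If $Z$ is log-concave in $\R^d$, then $h_p(Z)-d\,\frac{\log p}{p-1}$ is nondecreasing in $p\in(0,1)$.
\end{lemma}

Next we need some facts on determinants. Put $w_B=\det(A_B)^2$, and call $B$ a \emph{basis} if $w_B>0$. The \emph{marginals} of a probability measure $\pi$ on the bases are the numbers $c_i=\pi\{B:i\in B\}$. They sum to $k$. Let
\begin{equation}
W(b)=\det\big(A\diag(b)A^T\big)=\sum_Bw_Bb^B,\qquad U_b=\big(A\diag(b)A^T\big)^{-1/2}A\diag(b)^{1/2}.
\end{equation}
The rows of $U_b$ are orthonormal. Differentiating both expressions for $\log W$ in $\log b_i$ shows that the marginals of the measure $\pi_b(B)=w_Bb^B/W(b)$ are $|U_be_i|^2$.

\begin{lemma}\label{lem:bases}
Let $\pi$ be a probability measure on the bases, with marginals $c_i$.
\begin{enumerate}
\item[(a)] For every $b\in(0,\infty)^n$,
\begin{equation}
\log W(b)-\sum_ic_i\log b_i\ \geq\ \E_\pi\log w_B+\max\Big\{H(\pi),\ \sum_is(c_i),\ \sum_is(1-c_i)\Big\}.
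\end{equation}
\item[(b)] If $\pi$ charges every basis, there is a $b$ such that $|U_be_i|^2=c_i$ for all $i$.
\end{enumerate}
\end{lemma}

The last two bounds in (a), and the use of duality to pass from one to the other, are determinantal cases of arguments of Anari, Oveis Gharan and Vinzant \cite{AOV}. A proof is in the appendix. The next lemma shows that a suitable average of these two bounds absorbs $\eta$.

\begin{lemma}\label{lem:calc}
There is a $\lambda=\lambda(r)\in(0,1)$ such that
\begin{equation}
\eta(c)\leq\kappa\big(\lambda s(c)+(1-\lambda)s(1-c)\big),\qquad c\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta(c)$ be the right side minus the left side. For every real $\lambda$ we have $\Delta(0)=\Delta(1/2)=\Delta(1)=0$. Since $s'(1/2)\neq0$, we can choose $\lambda\in\R$ so that also $\Delta'(1/2)=0$. By Rolle's theorem, applied twice, $\Delta''$ vanishes at points $z_1,z_2$ with $0<z_1<1/2<z_2<1$. Now
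\begin{equation}
Q(c):=c(1-c)(1-\theta c)\Delta''(c)=|\theta|c(1-c)-\kappa(1-\theta c)\big(\lambda(1-c)+(1-\lambda)c\big)
\end{equation}
is a polynomial of degree at most two, with $Q(0)=-\kappa\lambda$ and $Q(1)=-\kappa(1-\theta)(1-\lambda)$. These two values cannot both vanish, so $Q(c)=\beta(c-z_1)(c-z_2)$ with $\beta\neq0$. Thus $Q(0)$ and $Q(1)$ both have the sign of $\beta$. This forces $0<\lambda<1$ and $\beta<0$.

It follows that $\Delta$ is convex on $[z_1,z_2]$, where it is nonnegative because of its double zero at $1/2$. On $[0,z_1]$ and on $[z_2,1]$ it is concave, with nonnegative values at the endpoints.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

This section and the next prove the inequalities. Their optimality is shown in Section \ref{sec:sharp}.

Let $U$ be a $k\times n$ matrix with orthonormal rows. Put
\begin{equation}\label{eq:Sigma}
c_i=|Ue_i|^2\in[0,1],\qquad \Sigma=I-\theta U^TU,\qquad \sigma_i=\Sigma_{ii}=1-\theta c_i.
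\end{equation}
Then $\sum_ic_i=k$, the matrix $\Sigma$ is positive definite, and
\begin{equation}
U\Sigma U^T=(1-\theta)I,\qquad\det\Sigma=(1-\theta)^k,\qquad\Sigma^{-1}=I+\frac\theta{1-\theta}U^TU.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:sumeta}
\sum_i\varphi(\sigma_i)-k\varphi(1-\theta)=-|\theta|\sum_i\eta(c_i).
\end{equation}

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{thm:exp},
\begin{equation}\label{eq:key}
k\log N_r(UX)\ \geq\ \sum_ic_i\log N_r(X_i)-\sum_i\eta(c_i).
\end{equation}
\end{proposition}

\begin{proof}
We may discard zero columns. Let $G=(G_1,\dots,G_n)$ be centered Gaussian in $(\R^d)^n$ with covariance $\Sigma\otimes I_d$, and let $G_0=UG$. Take $p_0=1/\theta$, and $p_i=1/\sigma_i$ for $i\geq1$. The latter lie between $1$ and $r$. For $u\in(\R^d)^k$ and $v\in(\R^d)^n$,
\begin{equation}
\frac{1-\theta}\theta|u|^2+|v|^2-\E\big(\langle u,G_0\rangle+\langle v,G\rangle\big)^2=\frac1\theta\,\big|\theta Uv-(1-\theta)u\big|^2.
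\end{equation}
The left side is the quadratic form of $\diag(p_iT_{ii})-T$. So Theorem \ref{thm:CDP} applies, in its direct form if $r>1$ and in its reverse form if $r<1$.

Write $\gamma$ and $\gamma_i$ for the densities of $G$ and $G_i$. The formula for $\Sigma^{-1}$, together with \eqref{eq:sumeta} and $\sum_i\sigma_i+k\theta=n$, gives
\begin{equation}
\gamma(x)=K\,\gamma_0(Ux)^\theta\prod_{i\geq1}\gamma_i(x_i)^{\sigma_i},\qquad\log K=-\frac d2|\theta|\sum_i\eta(c_i).
\end{equation}
Let $f_i$ and $f$ be the densities of $X_i$ and $UX$. We choose $F_i=f_i\gamma_i^{-\sigma_i}$ and $F_0=\psi\gamma_0^{-\theta}$, where $\psi\geq0$. For $r>1$ this yields
\begin{equation}\label{eq:dual}
K\int f\psi\ \leq\ \Big(\int\psi^{1/\theta}\Big)^\theta\prod_i\|f_i\|_{p_i},
\end{equation}
and for $r<1$ the reverse inequality.

If $r>1$, duality gives $K\|f\|_r\leq\prod_i\|f_i\|_{p_i}$. By \eqref{eq:norm}, this says that
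\begin{equation}
h_r(UX)\geq\sum_ic_ih_{p_i}(X_i)-\frac d2\sum_i\eta(c_i).
\end{equation}
Since $h_{p_i}\geq h_r$, we obtain \eqref{eq:key}.

If $r<1$, then $f$ is log-concave, so $\int f^r<\infty$. Take $\psi=(f+\varepsilon\gamma_0)^{r-1}$. Then $\int f\psi\leq\int(f+\varepsilon\gamma_0)^r=\int\psi^{1/\theta}$, and letting $\varepsilon\to0$ gives $K\|f\|_r\geq\prod_i\|f_i\|_{p_i}$. That is,
\begin{equation}
h_r(UX)\geq\sum_ic_ih_{p_i}(X_i)+\frac d2\sum_i\eta(c_i).
\end{equation}
Here $\frac{\log r}{r-1}=\varphi(1-\theta)/|\theta|$ and $c_i\frac{\log p_i}{p_i-1}=\varphi(\sigma_i)/|\theta|$. Lemma \ref{lem:FMW} therefore gives $c_ih_{p_i}(X_i)\geq c_ih_r(X_i)-d\,\eta(c_i)$, and \eqref{eq:key} follows again.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exp}]
Divide $X_i$ by $N_r(X_i)^{1/2}$ and multiply the $i$-th column of $A$ by the same number. This changes neither side, so we may assume that $N_r(X_i)=1$ for all $i$. Let
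\begin{equation}
\pi(B)=\frac{w_B^\alpha}{\sum_{B'}w_{B'}^\alpha},\qquad\text{so that}\qquad\E_\pi\log w_B+\frac1\alpha H(\pi)=\frac1\alpha\log\sum_Bw_B^\alpha.
\end{equation}
Let $c_i$ be the marginals of $\pi$, and choose $b$ by Lemma \ref{lem:bases}(b). With $X_i'=X_i/\sqrt{b_i}$ we have $AX=(A\diag(b)A^T)^{1/2}U_bX'$ and $N_r(X_i')=1/b_i$. By \eqref{eq:scale} and Proposition \ref{prop:key},
\begin{equation}
k\log N_r(AX)\geq\log W(b)-\sum_ic_i\log b_i-\sum_i\eta(c_i).
\end{equation}
Let $M$ be the maximum in Lemma \ref{lem:bases}(a). Lemma \ref{lem:calc} gives $\sum_i\eta(c_i)\leq\kappa M$. Since $1-\kappa=1/\alpha>0$ and $M\geq H(\pi)$,
\begin{equation}
k\log N_r(AX)\geq\E_\pi\log w_B+(1-\kappa)M\geq\frac1\alpha\log\sum_Bw_B^\alpha.
\end{equation}
This is \eqref{eq:exp}.
\end{proof}

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

Normalize again so that $N_r(X_i)=1$. By \eqref{eq:scale} we may replace $A$ by $U=(AA^T)^{-1/2}A$, for which the determinant in \eqref{eq:const} equals $1$. Proposition \ref{prop:key} and the concavity of $\eta$ give
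\begin{equation}
k\log N_r(UX)\geq-\sum_i\eta(c_i)\geq-n\,\eta(k/n).
\end{equation}
By \eqref{eq:identify}, this is \eqref{eq:const}. \qed

\medskip
Letting $r\downarrow1$ yields \eqref{eq:ZF} in every dimension $d$ for bounded, compactly supported densities. This is the case of \eqref{eq:ZF} used in Section \ref{sec:general}.

\section{Optimality of the exponent and of the constant}\label{sec:sharp}

In high dimension, Proposition \ref{prop:key} is sharp for each individual matrix.

\begin{proposition}\label{prop:sharp}
Let $U$ have orthonormal rows and no zero column, and let $\delta>0$. For all large $d$ there are independent log-concave vectors $X_i$ in $\R^d$ such that
\begin{equation}
k\log N_r(UX)\leq\sum_ic_i\log N_r(X_i)-\sum_i\eta(c_i)+\delta.
\end{equation}
The law of $X_i$ depends on $i$ only through $c_i$.
\end{proposition}

\begin{proof}
We keep the notation \eqref{eq:Sigma} and fix a small $\varepsilon>0$. All limits are taken as $d\to\infty$. Recall that a ball of radius $\sqrt{mv}$ in $\R^m$ has volume $(2\pi ev+o(1))^{m/2}$ as $m\to\infty$.

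\smallskip
\emph{The case $r>1$.} Let $X_i$ be uniform on the centered ball $K_i\subset\R^d$ of radius $\sqrt{(1+\varepsilon)d\sigma_i}$. Then $N_r(X_i)\to2\pi e(1+\varepsilon)\sigma_i$. Let $K_0\subset\R^{kd}$ be the centered ball of radius $\sqrt{(1+\varepsilon)kd(1-\theta)}$, and let
\begin{equation}
\Omega=\{x\in K_1\times\dots\times K_n:\ Ux\in K_0\}.
\end{equation}
Take $G$ and $\gamma$ as in Section \ref{sec:exp}. By the law of large numbers, $\mathbb P(G\in\Omega)\to1$ and $-\frac2d\log\gamma(G)\to\log((2\pi e)^n\det\Sigma)$ in probability. Hence $\frac2d\log|\Omega|\geq n\log(2\pi e)+k\log(1-\theta)-o(1)$.

If $f$ is the density of $UX$, H\"older's inequality gives $|\Omega|/\prod_{i\geq1}|K_i|=\int_{K_0}f\leq\|f\|_r|K_0|^\theta$. Taking logarithms,
\begin{equation}
\theta\Big(k\log N_r(UX)-\sum_ic_i\log N_r(X_i)\Big)\leq\sum_i\varphi(\sigma_i)-k\varphi(1-\theta)+n\log(1+\varepsilon)+o(1).
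\end{equation}
The claim follows from \eqref{eq:sumeta}.

\smallskip
\emph{The case $r<1$.} Put $t=-\theta>0$, and let $X_i$ have density $f_i(x)=z_i^{-1}\exp(-\sqrt{d\sigma_i}\,|x|)$. Integration in polar coordinates and Stirling's formula give
\begin{equation}\label{eq:radial}
\frac2d\log z_i\to\log\frac{2\pi}{e\sigma_i},\qquad\log N_r(X_i)=\frac2d\log z_i+\frac{2\varphi(1+t)}t.
\end{equation}
For positive definite $n\times n$ matrices $S$ define
\begin{equation}
J(S)=t\log\det(USU^T)+\log\det S-2\sum_i\sqrt{\sigma_iS_{ii}}.
\end{equation}
The gradient of $J$ at $\Sigma$ is $\frac t{1+t}U^TU+\Sigma^{-1}-I=0$. This critical point is a global maximum. Indeed, extend $U$ to an orthogonal matrix $O$ whose first $k$ rows form $U$, and write $OSO^T=LL^T$ with $L$ lower triangular and $L_{jj}>0$. Then
\[
J=2t\sum_{j\leq k}\log L_{jj}+2\sum_{j\leq n}\log L_{jj}-2\sum_i\sqrt{\sigma_i}\,|L^TOe_i|,
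\]
which is concave in $L$. The maximal value is $J(\Sigma)=k\varphi(1+t)-2(n+tk)$. Applying this bound to $(1-\varepsilon)^2S$, and using $\sigma_i\geq1$, we get
\begin{equation}\label{eq:J}
J(S)\leq J(\Sigma)+\varepsilon'-2\varepsilon\sum_i\sqrt{S_{ii}},\qquad\varepsilon'=-2(n+tk)\log(1-\varepsilon).
\end{equation}

For $j\in\{0,1,2,\dots\}^n$ let $\Omega_j=\{x:j_i\leq|x_i|<j_i+1\text{ for all }i\}$. Let $g_j$ be the density of the image under $U$ of $\1_{\Omega_j}\prod_if_i$, so that $UX$ has density $f=\sum_jg_j$. Let $Z$ have density proportional to $\1_{\Omega_j}(x)\,g_j(Ux)^{r-1}\prod_if_i(x_i)$. Then $UZ$ has density proportional to $g_j^r$, and direct computation gives
\begin{equation}
\log\|g_j\|_r=t\,h(UZ)-D(Z\|X)=t\,h(UZ)+h(Z)-\sum_i\big(\sqrt{d\sigma_i}\,\E|Z_i|+\log z_i\big).
\end{equation}
Put $S_{il}=\E\langle Z_i,Z_l\rangle/d$. The Gaussian maximum entropy bound and the concavity of $\log\det$ give
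\[
\tfrac2dh(Z)\leq\log\det(2\pi eS),\qquad\tfrac2dh(UZ)\leq\log\det(2\pi e\,USU^T).
\]
Moreover $j_i\leq\sqrt{dS_{ii}}\leq\E|Z_i|+1$. With \eqref{eq:radial} and \eqref{eq:J} we obtain, uniformly in $j$,
\begin{equation}
\log\|g_j\|_r\leq\frac d2\big(\Lambda+\varepsilon'+o(1)\big)-\varepsilon\sqrt d\sum_ij_i,\qquad\Lambda=tk\log\frac{2\pi}e+k\varphi(1+t)+\sum_i\log\sigma_i.
\end{equation}
Since $\int f^r\leq\sum_j\int g_j^r$, it follows that $tk\log N_r(UX)=\frac2d\log\|f\|_r\leq\Lambda+\varepsilon'+o(1)$. By \eqref{eq:radial},
\begin{equation}
t\Big(k\log N_r(UX)-\sum_ic_i\log N_r(X_i)\Big)\leq\sum_i\varphi(\sigma_i)-k\varphi(1+t)+\varepsilon'+o(1),
\end{equation}
and we conclude with \eqref{eq:sumeta}.
\end{proof}

For $U=(1,1)/\sqrt2$, Propositions \ref{prop:key} and \ref{prop:sharp} give i.i.d.\ pairs for which $N_r(X_1+X_2)/N_r(X_1)$ is arbitrarily close to $2^{1-\kappa}=2^{1/\alpha}$. So $\alpha$ is optimal for $(k,n)=(1,2)$. For any other $k<n$, take the direct sum of $(1,1)$ and $I_{k-1}$, and add zero columns.

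By the Schur--Horn theorem, for each $k\leq n$ there is a $U$ with $c_i=k/n$ for all $i$. The corresponding $X_i$ are i.i.d., and $N_r(UX)/N_r(X_1)$ is arbitrarily close to $C(r,n/k)$. This completes the proofs of Theorems \ref{thm:exp} and \ref{thm:const}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Put $t=(1-r)/r$ and $a=dt/2$. The condition $r>d/(d+2)$ says that $a<1$. We assume it until the last part of the section. The letter $C$ denotes positive constants that depend only on $r$ and $d$.

We shall single out one piece of each density, and apply \eqref{eq:ZF} to the random set of indices $i$ for which $X_i$ falls in that piece. The first lemma estimates the resulting random determinant.

\begin{lemma}\label{lem:random}
Let $U$ have orthonormal rows and no zero column, and put $w_B=\det(U_B)^2$ and $c_i=|Ue_i|^2$. Let $\nu\in(0,\infty)^n$ and $Z(S)=\sum_{B\subset S}w_B\nu^B$. If the random set $S$ contains each $i$ independently with probability $q_i\in(0,1]$, then
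\begin{equation}
\log\E Z(S)^a\ \geq\ \sum_ic_i\Big(\log(q_i\nu_i^a)-(1-a)\log(c_i+q_i)-1\Big).
\end{equation}
\end{lemma}

\begin{proof}
The weights $w_B$ form a probability measure with marginals $c_i$. Let $B$ have this law and be independent of $S$. Put $T=B\cup S$ and $I=I(B;T)$. By Jensen's inequality,
\begin{equation}
\log\E Z(S)^a\geq a\,\E\log Z(T)-D(T\|S).
\end{equation}
Jensen's inequality for the conditional law of $B$ given $T$ shows that
\begin{equation}
\E\log Z(T)\geq\E\log(w_B\nu^B)+H(B\mid T)=\sum_ic_i\log\nu_i-I.
\end{equation}
Since $\mathbb P(T=\tau\mid B)=\mathbb P(S=\tau)/q^B$ for $\tau\supset B$, we also have $D(T\|S)=-\sum_ic_i\log q_i-I$. Altogether,
\begin{equation}\label{eq:planted}
\log\E Z(S)^a\geq\sum_ic_i\log(q_i\nu_i^a)+(1-a)I.
\end{equation}

It remains to bound $I$ from below. Lemma \ref{lem:bases}(a), with $A=U$, $b=(1,\dots,1)$ and $\pi=w$, gives $H(B)\geq\sum_is(c_i)$. Let $\tau_i=\mathbb P(i\in T)\leq c_i+q_i$. A Bernoulli variable of mean $x$ has entropy at most $x\log(e/x)$, so
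\begin{equation}
H(B\mid T)\leq\sum_iH(\1_{i\in B}\mid\1_{i\in T})\leq\sum_ic_i\log\frac{e\tau_i}{c_i}.
\end{equation}
Thus $I\geq-\sum_ic_i\big(\log(c_i+q_i)+1\big)$. Insert this in \eqref{eq:planted}.
\end{proof}

The second lemma chooses the pieces.

\begin{lemma}\label{lem:piece}
Let $f$ be a density on $\R^d$ with $\int f^r=1$, and let $c\in(0,1]$. There are a bounded set $E$ and a bounded density $g$ vanishing off $E$ with the following property. The numbers
\[
m=e^{-D(g\|f)},\qquad\mu=\int_{E^c}f,\qquad q=\frac m{m+\mu}
\]
satisfy
\begin{equation}\label{eq:piece}
\log(m+\mu)\geq-c,\qquad\log q+t\,h(g)-(1-a)\log(c+q)\geq-C.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=f^{r-1}$ on $\{f>0\}$ and $J=\lceil\log(2/c)\rceil\geq1$. Thus $2e^{-J}\leq c\leq2e^{1-J}$. Partition $\{f>0\}$ into the sets $E_j=\{e^j\leq L<e^{j+1}\}$, for integers $j<J$, and $E_J=\{L\geq e^J\}$.

Put $\varepsilon=r(1-a)/2<1/2$ and $\delta=(\sum_{j\in\mathbb Z}e^{-\varepsilon|j|})^{-1}$. Since $\int f^r=1$, some $j\leq J$ satisfies $\int_{E_j}f^r\geq\delta e^{-\varepsilon|j|}$. If $j<0$, then $\int_{E_j}f^r=\int_{E_j}Lf\leq e^{1-|j|}$. So in any case $j\geq-C$. Choose a bounded set $E\subset E_j$ on which $L$ is bounded and for which $\rho:=\int_Ef^r\geq\frac12\int_{E_j}f^r$. Then $\log\rho\geq-\varepsilon j-C$.

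Suppose that $j<J$. Take $g=f\1_E/\int_Ef$. Then $m=q=\int_Ef$ and $m+\mu=1$, and $\rho e^{-j-1}\leq m\leq e^{-j}$. On $E$ we have $f\leq e^{-j(1+t)/t}$, so $t\,h(g)\geq t\log m+(1+t)j$. Hence
\begin{equation}\label{eq:both}
\log q+t\,h(g)\geq(1+t)(\log\rho-1),\qquad q\leq2e^{-j}.
\end{equation}

Suppose that $j=J$. Take $g=f^r\1_E/\rho$, and put $\ell=\int g\log L$. Then $\log m=\log\rho-\ell$ and $t\,h(g)=t\log\rho+\ell$. By Jensen's inequality, $m\leq\int_Ef\leq e^{-J}\leq c/2$. Hence $1-c/2\leq m+\mu\leq1$. This gives the first inequality in \eqref{eq:piece}, and also $m\leq q\leq2m$. So \eqref{eq:both} holds again.

In both cases $c+q\leq Ce^{-j}$. Since $(1+t)\varepsilon=(1-a)/2$, the left side of the second inequality in \eqref{eq:piece} is at least $(1-a)j/2-C$. We conclude from $j\geq-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Sufficiency.} As in Section \ref{sec:const}, we may assume that $A=U$ has orthonormal rows and no zero column, and that the densities $f_i$ of the $X_i$ satisfy $\int f_i^r=1$. Apply Lemma \ref{lem:piece} to $f_i$ and $c_i=|Ue_i|^2$, to obtain $E_i,g_i,m_i,\mu_i,q_i$. Let $Y_i$ be independent with densities $g_i$, and put $\nu_i=N(Y_i)$. Then $\nu_i^a=e^{t\,h(g_i)}$.

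Fix a set $S$ that contains a basis. Let $u$ and $v$ be the densities of the images under $U_S$ of $\prod_{i\in S}f_i\1_{E_i}$ and $\prod_{i\in S}g_i$. Both are bounded and compactly supported. Jensen's inequality gives $\log\int u^r\geq\int v\log(u^r/v)$, that is,
\begin{equation}
\log\|u\|_r\geq t\,h(v)-\int v\log\frac vu.
\end{equation}
By data processing, the last integral is at most $\sum_{i\in S}D(g_i\|f_i)$. By \eqref{eq:ZF}, $t\,h(v)\geq a\log Z(S)$. Hence $\|u\|_r\geq Z(S)^a\prod_{i\in S}m_i$.

Now expand $\prod_i(f_i\1_{E_i}+f_i\1_{E_i^c})$. This writes the density $f$ of $UX$ as a sum over sets $S$. If $S$ contains a basis, its term is the convolution of the function $u$ above with a measure of mass $\prod_{i\notin S}\mu_i$. For all other $S$ we have $Z(S)=0$. The reverse Minkowski inequality in $L^r$, for sums and for integrals, gives
\begin{equation}
\|f\|_r\geq\sum_SZ(S)^a\prod_{i\in S}m_i\prod_{i\notin S}\mu_i=\prod_i(m_i+\mu_i)\cdot\E Z(S)^a,
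\end{equation}
where in the last expression $S$ is random as in Lemma \ref{lem:random}. Since $\sum_ic_i=k$, that lemma and \eqref{eq:piece} give $\|f\|_r\geq e^{-Ck}$. Finally $\|f\|_r=N_r(UX)^{ak}$, so $N_r(UX)\geq e^{-C/a}$.

\smallskip
\emph{Necessity.} We use the central limit obstruction of \cite{LMM}, with a logarithmic factor that covers the endpoint. Let $r\leq d/(d+2)$ and $R\geq1$. Let the $X_i$ be i.i.d.\ with density proportional to
\[
(2+|x|)^{-d-2}\big(\log(2+|x|)\big)^{-1/r}\,\1_{\{|x|\leq R\}}.
\]
They are centered. As $R\to\infty$, the moment $\E|X_1|^2$ stays bounded while $N_r(X_1)\to\infty$.

Let $p_n$ be the density of $V_n=(X_1+\dots+X_n)/\sqrt n$, and fix an integer $M>dt/2$. By H\"older's inequality,
\begin{equation}
\int p_n^r\leq\big(\E(1+|V_n|^2)^M\big)^r\Big(\int_{\R^d}(1+|x|^2)^{-M/t}\,dx\Big)^{1-r}.
\end{equation}
For fixed $R$, the moments of $V_n$ converge to those of a Gaussian vector with the covariance of $X_1$. So $\limsup_nN_r(V_n)$ is bounded uniformly in $R$. But \eqref{eq:general} with $k=1$ would give $N_r(V_n)\geq c(r,d)N_r(X_1)$, which is impossible for large $R$.
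\end{proof}

\section{Concluding Remarks}

The constants in Theorems \ref{thm:exp} and \ref{thm:const} are the best ones valid in all dimensions $d$. The examples of Section \ref{sec:sharp} need $d\to\infty$, and we have not determined the best constants for a fixed $d$. We have also made no attempt to optimize $c(r,d)$ in Theorem \ref{thm:general}.

That theorem removes log-concavity from the determinant form only. Its proof loses a factor $e^{-Ck}$, whereas \eqref{eq:exp} is an equality for square matrices and allows no such loss. We do not know whether, for fixed $d$ and $r<1$, inequality \eqref{eq:exp} holds for all densities with some exponent independent of the matrix.

\appendix
\section{Proof of Lemma \ref{lem:bases}}

(a) Jensen's inequality gives $\log W(b)\geq\E_\pi\log\big(w_Bb^B/\pi(B)\big)$. This is the bound with $H(\pi)$.

For the second bound, let $a_i$ be the columns of $A$. Then
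\begin{equation}
A\diag(b)A^T\ \succeq\ \sum_{i:\,c_i>0}b_ia_ia_i^T=\E_\pi\sum_{i\in B}\frac{b_i}{c_i}a_ia_i^T.
\end{equation}
Since $\log\det$ is increasing and concave,
\begin{equation}\label{eq:second}
\log W(b)\geq\E_\pi\log w_B+\sum_ic_i\log b_i+\sum_is(c_i).
\end{equation}

The third bound is trivial if $k=n$. Otherwise, add rows below $A$ to form an $n\times n$ matrix $M$ with $|\det M|=1$, and let $A^*$ consist of the last $n-k$ rows of $(M^{-1})^T$. By Jacobi's identity for complementary minors, $\det(A^*_{B^c})^2=w_B$. Therefore
\begin{equation}
W(b)=b_1\cdots b_n\,\det\big(A^*\diag(b)^{-1}A^{*T}\big).
\end{equation}
Apply \eqref{eq:second} to the matrix $A^*$, the weights $1/b_i$ and the law of $B^c$, whose marginals are $1-c_i$. This gives the bound with $\sum_is(1-c_i)$.

(b) Let $V$ be the span of the vectors $\1_B-c$, where $B$ runs over the bases, and let
\begin{equation}
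\Phi(y)=\log\sum_Bw_Be^{\langle y,\1_B-c\rangle}.
\end{equation}
We have $\sum_B\pi(B)(\1_B-c)=0$ with all weights positive. So $\max_B\langle y,\1_B-c\rangle>0$ for every nonzero $y\in V$, and $\Phi$ attains its minimum over $V$ at some point $y$. The gradient of $\Phi$ always lies in $V$, so it vanishes at $y$. With $b_i=e^{y_i}$, this says that $\pi_b$ has marginals $c_i$, that is, $|U_be_i|^2=c_i$. \qed

\end{document}
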